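# Schrieffer-Wolff Transformation for Driven Mott Insulators: Exponentially Long-Lived Spin Models with Artificial Gauge Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Floquet Schrieffer-Wolff transformation of the driven Fermi-Hubbard model holds on the Mott sector under a weak non-resonance condition, in any dimension and uniformly in the volume. With hopping $J$, interaction $U$ and drive frequency $\Omega$, the lifetime $\tau$ of the effective spin model is governed by the smallest denominator of a fraction within $O(J/\Omega)$ of $U/\Omega$. For badly approximable ratios we obtain $\ln J\tau\gtrsim\sqrt{\Omega/J}\,\ln(\Omega/J)$, and we construct an on-site drive showing that this order is optimal. A detuning of order $J$ from a half-integer ratio gives $\ln J\tau\gtrsim U/J$, and so does an analytic drive with $\Omega\sim J$. In these regimes the engineered spin model lives for a genuinely exponential time, whereas general two-frequency theorems give only a stretched exponential.

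---

Periodic driving can change the sign, anisotropy and phase of superexchange in a Mott insulator [1–3]. Bukov, Kolodrubetz and Polkovnikov [1] derived such spin models by extending the Schrieffer-Wolff transformation (SWT) to driven systems. They treated $U$ and $\Omega$ as multiples of a common frequency, applied the high-frequency expansion, and neglected resonances of high order. The leading-order Hamiltonian found in this way does not say how long the spin description lasts. The danger is a process that creates $n$ doublons with a small energy mismatch $nU+k\Omega$. Such mismatches occur for every ratio $U/\Omega$.

Rigorous prethermalisation theory gives exponentially long times when there is a single large scale [4–6]. For two Diophantine frequencies, the strongest estimate we know of is $\exp[c(\Omega/J)^{1/(2+\epsilon)}]$, due to Else, Ho and Dumitrescu [7]. De Roeck and Verreet [8] and Gallone and Langella [9] proved stretched-exponential conservation of charges such as the doublon number. Near a rational ratio, Ref. [4] gives a static Hamiltonian, but one that still creates doublons. For slow drives, Ho and De Roeck [10] obtain doublon conservation without a static Hamiltonian. All these results apply to arbitrary states. In this paper we use the fact that a spin model needs only the Mott sector, as Yin and Lucas did for the low-energy sector of undriven gapped systems [11]. This gives longer lifetimes, together with their dependence on the arithmetic of $U/\Omega$.

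*Driven Hubbard Model.*— On a finite set $\Lambda\subset\mathbb Z^d$, consider the model of Ref. [1],

$$
H(t)=-J_0\sum_{\langle ij\rangle,\sigma}c^\dagger_{i\sigma}c_{j\sigma}+UD+\sum_{j,\sigma}f_{j\sigma}(t)\,n_{j\sigma}. \tag{1}
$$

Here $D=\sum_j n_{j\uparrow}n_{j\downarrow}$, and $\langle ij\rangle$ runs over ordered pairs of neighbours. We write $f_{j\sigma}=v_j+\partial_tF_{j\sigma}$, where $v_j$ is a weak static potential and

$$
e^{i[F_{i\sigma}(t)-F_{j\sigma}(t)]}=\sum_kA^{(k)}_{ij\sigma}e^{ik\Omega t}.
$$

From now on we work in the frame that removes $F$. Up to a constant, the Hamiltonian there is $H^{\rm rot}=UD+K(t)$, with

$$
K(t)=-J_0\sum_{\langle ij\rangle,\sigma,k}A^{(k)}_{ij\sigma}e^{ik\Omega t}c^\dagger_{i\sigma}c_{j\sigma}+\sum_jv_j(n_j-1). \tag{2}
$$

Fix $\rho\ge0$ and let $J$ be an upper bound for all $|v_j|$ and all $J_0\sum_k|A^{(k)}_{ij\sigma}|e^{\rho|k|}$. The choice $\rho=0$ allows non-analytic drives. The Mott space $\mathcal M$ consists of the states with one fermion on every site. The constants $c,C,C_0$ depend only on $d$ unless stated otherwise.

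*SWT on the Mott Sector.*— In a general state, a process spread over $L$ sites can exchange kinetic energy of order $LJ$. A normal form for all states therefore asks for $|nU+k\Omega|\gtrsim LJ$ whenever $|n|\lesssim L$. Dirichlet's approximation theorem then limits $L$ to $\sqrt{\Omega/J}$. In a Mott state, only the $n$ doublon-holon pairs created by the process carry kinetic energy. The remaining sites contribute only exchange energy. Our first theorem makes this precise.

**Theorem 1.** *There is a constant $C_0$ with the following property. Let $N\ge4$ and $\mu\ge1$, and set*

$$
L=\mu N,\qquad \Delta=\min_{\rho|k|\le L}|U+k\Omega|,\qquad E=e^{2\mu}J^2/\Delta .
$$

*Assume that $E\le J$ and that*

$$
|nU+k\Omega|\ \ge\ C_0\,\big(|n|J+LE\big) \tag{3}
$$

*for all integers $(n,k)\neq(0,0)$ with $|n|\le N$ and $\rho|k|\le L$. Let $\Gamma$ be the smallest of these mismatches, and put $\varepsilon=e^\mu J/\Delta+E/\Gamma$.*

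*(i) There is a periodic quasi-local unitary $Y(t)$ such that*

$$
YH^{\rm rot}Y^\dagger+i(\partial_tY)Y^\dagger=UD+H_{\rm spin}+G(t)+R(t). \tag{4}
$$

*The operator $H_{\rm spin}$ is static and preserves $\mathcal M$, while $G(t)$ annihilates $\mathcal M$. In the local norm (S1) with $\kappa=1/8$,*

$$
\|G\|\le CJ,\qquad \|H_{\rm spin}-H^{(2)}\|\le C\varepsilon E,\qquad \|R\|\le CJe^{-L/4}.
$$

*(ii) Let $\psi(t)$ evolve under $H^{\rm rot}$ from $Y^\dagger(0)\chi$, for any normalised $\chi\in\mathcal M$. Put $\chi(t)=e^{-iH_{\rm spin}t}\chi$. Every local even observable $O$ satisfies $\|Y^\dagger OY-O\|\le C_O\varepsilon$ and*

$$
\big|\langle\psi(t)|Y^\dagger(t)OY(t)|\psi(t)\rangle-\langle\chi(t)|O|\chi(t)\rangle\big|\le C_O(1+Jt)^{d+1}e^{-L/4}. \tag{5}
$$

*No constant depends on $\Lambda$.*

The leading term acts on $\mathcal M$ as

$$
H^{(2)}=\sum_{\langle ij\rangle,k}\frac{J_0^2}{U+k\Omega}\Big[\big(A^{(k)*}_{ij\downarrow}A^{(k)}_{ij\uparrow}S_i^+S_j^-+{\rm h.c.}\big)-|A^{(k)}_{ij\downarrow}|^2n_{i\uparrow}n_{j\downarrow}-|A^{(k)}_{ij\uparrow}|^2n_{i\downarrow}n_{j\uparrow}\Big], \tag{6}
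$$

where the sum is over $\rho|k|\le L-\mu-2$. For the spin-dependent protocol of Ref. [1], this is the flux-threaded spin model found there, apart from a constant and boundary fields.

By Eq. (5), the error stays below $C_Oe^{-L/8}$ up to the time

$$
\tau=J^{-1}e^{L/[8(d+1)]}.
$$

This holds at every spin temperature. The case $n=1$ of Eq. (3) is the familiar requirement that no harmonic falls into the doublon-holon band [12]. The theorem shows that its $n$-pair version is sufficient, with bands whose width grows only as $nJ$.

*Non-resonant Driving.*— Define

$$
q_*(w)=\min\{q\ge1:\ |U-p\Omega/q|\le w\ \text{for some integer }p\},
$$

and let $\lambda={\rm dist}(U,\Omega\mathbb Z)/J$.

**Corollary.** *For $\rho=0$ and every $N$ with $4\le N<q_*(2C_0J)$ and $N\le e^{-8}\lambda$,*

$$
\ln J\tau\ \ge\ c\,N\ln(\lambda/N). \tag{7}
$$

*In addition, the following bounds hold whenever their right-hand side is large.*

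| | Regime | Lower bound on $\ln J\tau$ |
|---|---|---|
| (a) | $U/\Omega$ fixed and badly approximable | $c\sqrt{\Omega/J}\,\ln(\Omega/J)$ |
| (b) | $U=\frac pq\Omega+\delta$, with $p/q$ reduced, $q\ge2$, $2C_0J<\lvert\delta\rvert\le4C_0J$ | $c\,\Omega/(qJ)$ |
| (c) | $U=p\Omega+\delta$, with $2C_0J\le\lvert\delta\rvert\le\Omega/2$ | $c\min(\Omega/\lvert\delta\rvert,\ \delta^2/J^2)$ |
| (d) | $\rho>0$, $\Omega\le U$, $J\le cU$, any ratio | $c\min(\rho U/\Omega,\ \Omega U/J^2)$ |

*In (a) the constant also depends on the ratio.*

Case (a) already exceeds $\exp[c\sqrt{\Omega/J}]$. Case (b) shows that a very irrational ratio is not the best choice. Rational numbers with small denominators repel all other fractions. It therefore pays to sit next to one of them, just outside its own resonance. For $U\approx\Omega/2$ or $3\Omega/2$ the lifetime is $e^{cU/J}$, and the couplings in Eq. (6) remain regular. The drive amplitude needs no tuning. Case (c) covers near-resonant driving, where $|\delta|=(\Omega J^2)^{1/3}$ gives $\ln J\tau\gtrsim(\Omega/J)^{2/3}$.

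Case (d) removes the assumption $J_0\ll\Omega$ of Ref. [1]. The flux protocol used there has Bessel-function coefficients, so we may take $\rho=1$ and $J\propto J_0$. Its spin model for $\Omega\ll U$ is then valid throughout $J^2/U\ll\Omega\ll U$. The corrections, in units of $J^2/U$, are $O(J/U+\Omega/U+J^2/U\Omega)$. The bound on the lifetime is largest at $\Omega\sim J$, where it is again $e^{cU/J}$. This case is closest to earlier work, since it has the form expected from applying Refs. [10] and [4] in succession.

*Multi-Doublon Resonances.*— Resonances at fractional ratios are known in driven lattice models [13]. Our second theorem shows that every fraction inside a window of width $\sim J$ can destroy the Mott state. Hence $q_*$ is not an artefact of the proof.

**Theorem 2.** *Let $U/\Omega$ lie in a fixed compact interval $I\subset(0,\infty)$, and let $J_0\le\Omega$. Suppose that a reduced fraction $p/q$ with $q\ge2$ satisfies*

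$$
|U-p\Omega/q|\le\min\big(J_0/2,\ \Omega/4q\big). \tag{8}
$$

*Then there are a set $\Lambda\subset\mathbb Z^2$ of $2q$ sites, a smooth on-site drive with $\rho=0$ and $J=eJ_0$, and a product state in $\mathcal M$ with the following property. At some time*

$$
t\le\Omega^{-1}\big(Cq^2\Omega/J_0\big)^{2q}, \tag{9}
$$

*the system is found, with probability at least $0.9$, in a state with no singly occupied site. Here $C$ depends only on $I$.*

By unitarity, the conversion amplitude remains above $0.7$ for any initial state within distance $0.2$ of this product state. A dressing close to the identity therefore cannot prevent it. Distant copies of the cluster give a macroscopic doublon density.

Suppose that $J_0\le\Omega/2$ and $q_*(J_0/2)\ge2$. We show in the Supplemental Material that the conversion time can then be made to satisfy

$$
\ln\Omega t\ \le\ C\,q_*(J_0/2)\,\ln(\Omega/J_0). \tag{10}
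$$

For badly approximable ratios, Eqs. (7) and (10) have the same order. The logarithm of the worst-case lifetime is therefore of order $\sqrt{\Omega/J}\,\ln(\Omega/J)$. For case (b) with fixed $q$, the two bounds are $c\,\Omega/J$ and $C(\Omega/J)\ln(\Omega/J)$, which differ by one logarithm.

*Discussion/Outlook.*— The spin models of Ref. [1] survive much longer than two-frequency prethermalisation guarantees, and the best frequencies can be read off from the rational approximations of $U/\Omega$.

Three limitations should be kept in mind. First, Theorem 1 concerns dressed Mott states. A sudden quench creates real doublons, which can catalyse faster heating, and we do not analyse loading protocols. Second, Theorem 2 is a worst-case statement that uses a designed drive of large amplitude. A particular harmonic drive may do better than Eq. (10). Third, we work in a single band and have not optimised the constants. The logarithmic gap in case (b) remains open.

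---

# Supplemental Material

## Local Norms and the Action of Hopping on Mott States

We expand operators in *monomials*

$$
m=e^{ik\Omega t}\,|a\rangle\langle b|_X .
$$

Here $X\subset\Lambda$ is connected, and $a,b\in\{0,\uparrow,\downarrow,2\}^X$ are configurations with the same particle number. Monomials are even and have operator norm one. Two monomials with disjoint supports commute. The product of two overlapping monomials is zero or, up to a sign, a monomial on the union of the supports. In commutators we keep only the overlapping pairs.

Let $n(m)$ be the number of doublons in $a$ minus the number in $b$. Define

$$
\omega(m)=nU+k\Omega,\qquad \ell(m)=|X|+\mu|n|+\rho|k|.
$$

The size $\ell$ is subadditive under products. For $P=\sum_mP_m\,m$, set

$$
\|P\|_\kappa=\max_j\sum_{m:\ j\in X}|P_m|\,e^{\kappa\ell(m)}. \tag{S1}
$$

The symbols $\omega P$, $|n|P$ and $|X|P$ mean that each coefficient $P_m$ is multiplied by the indicated quantity.

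The following estimates are of the standard type used in Refs. [4, 9]. In a commutator, the site $j$ belongs to one of the two supports. Summing over the other support gives

$$
\|[P,P']\|_\kappa\le2\big\||X|P\big\|_\kappa\|P'\|_\kappa+2\|P\|_\kappa\big\||X|P'\big\|_\kappa .
$$

If $P$ and $P'$ contain only monomials with $\ell\le L$, it follows that

$$
\|[P,P']\|_\kappa\le4L\,\|P\|_\kappa\|P'\|_\kappa . \tag{S2}
$$

In general, for $\kappa'<\kappa$, we use $xe^{-ax}\le1/(ea)$ and lower $\kappa$ in $r$ equal steps. Since $r^r\le e^rr!$,

$$
\|[P_1,[P_2,\dots[P_r,P]\dots]]\|_{\kappa'}\le r!\Big(\frac4{\kappa-\kappa'}\Big)^r\|P\|_\kappa\prod_{i=1}^r\|P_i\|_\kappa . \tag{S3}
$$

Suppose now that $\partial_sP=[\Phi,P]+P'$ and $\int\|\Phi\|_\kappa ds\le(\kappa-\kappa')/8$. Applying Eq. (S3) to the Dyson series gives

$$
\|P(s)\|_{\kappa'}\le2\Big(\|P(0)\|_\kappa+\int\|P'\|_\kappa\,ds\Big). \tag{S4}
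$$

Call a site a *defect* if it is empty or doubly occupied. There are four types of monomial:

- *spin*, if neither $a$ nor $b$ has a defect;
- *creation*, if only $a$ has defects;
- *annihilation*, if only $b$ has defects;
- *inert*, if both have defects.

Inert monomials annihilate $\mathcal M$. By particle-number conservation, a creation or annihilation monomial has exactly $2|n|\ge2$ defects.

The next lemma replaces the factor $L$ in Eq. (S2) by $|n|$. It is a version of the relative bounds for locally block-diagonal perturbations used in ground-state theory [14, 15].

**Lemma.** *Let $G$ be a sum of inert monomials and $\Phi$ a sum of non-inert ones. The non-inert part $\Pi[\Phi,G]$ of their commutator contains no spin monomials, and*

$$
\|\Pi[\Phi,G]\|_\kappa\le4\,\|G\|_\kappa\,\big\||n|\Phi\big\|_\kappa . \tag{S5}
$$

*Proof.* Take $m\propto|a\rangle\langle b|_X$ from $\Phi$ and $m'\propto|a'\rangle\langle b'|_{X'}$ from $G$, and suppose that $m'm\neq0$. The output of $m'm$ agrees with $a'$ on $X'$, so it has a defect. Its input is $b$ on $X$ and $b'$ on $X'\setminus X$. The product is therefore inert unless $b$ has no defect and all defects of $b'$ lie in $X$. In that case the defects of $b'$ are also defects of $a$, so both $m$ and $m'm$ are creation monomials.

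Taking adjoints, $mm'$ can be non-inert only if $m$ is an annihilation monomial and all defects of $a'$ are defects of $b$.

Now fix a site $j$. Consider first the pairs with $j\in X$. The set $X'$ must contain one of the $2|n(m)|$ defect sites of $m$, so these pairs contribute at most $2\||n|\Phi\|_\kappa\|G\|_\kappa$.

For the pairs with $j\in X'$, fix one defect site of $b'$ and one of $a'$. The set $X$ must contain one of these two sites, and $|n(m)|\ge1$. These pairs contribute at most the same amount. ∎

## Construction of the Transformation

We generate $Y$ by $\partial_sY=\Phi(s,t)Y$, with $\Phi$ anti-Hermitian and periodic in $t$, in the spirit of flow equations [16]. The transformed Hamiltonian $H_s=YH^{\rm rot}Y^\dagger+i(\partial_tY)Y^\dagger$ obeys $\partial_sH_s=[\Phi,H_s]+i\partial_t\Phi$. Writing $H_s=UD+B$, this becomes

$$
\partial_sB=[\Phi,B]-\omega\Phi . \tag{S6}
$$

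Our generators have $|n|\le N$ and $\|\omega\Phi\|_0<\infty$, so they are continuously differentiable in $t$. The constant $C_0$ will be chosen large compared with the constants that appear below before it is invoked.

**First stage.** Split $K=G_0+V_0+R_0$. The inert part $G_0$ contains the hopping of doublons and holons and the static potential. The creation and annihilation terms form $V_0$ if $\ell\le L$ and $R_0$ if $\ell>L$. Then

$$
\|G_0\|_1\le CJ,\qquad \|V_0\|_1+\|R_0\|_1\le Ce^\mu J .
$$

Take the constant generator $\Phi_0=V_0/\omega$ for one unit of $s$. It is anti-Hermitian because $\omega(m^\dagger)=-\omega(m)$. Equation (3) gives $\Delta\ge C_0E$, and hence

$$
\|\Phi_0\|_1\le Ce^\mu J/\Delta\le C/\sqrt{C_0}.
$$

Solving Eq. (S6) yields $B=G_0+R_0+W$, where

$$
W=\sum_{r\ge1}{\rm ad}^{\,r}_{\Phi_0}\Big(\frac K{r!}-\frac{V_0}{(r+1)!}\Big).
$$

By Eq. (S3), $\|W\|_{3/4}\le E_1:=C_1E$, with $C_1$ independent of $C_0$. The terms with $r\ge2$ have total norm at most $C\varepsilon E$.

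We next identify the static spin part of the term $r=1$. By the Lemma, $G_0$ does not contribute. Neither does $R_0$, because its harmonics have larger $|k|$ than those of $\Phi_0$. What remains comes from $\frac12[\Phi_0,V_0]$ and describes the creation and annihilation of a pair on the same bond. It equals

$$
-\sum_{\langle ij\rangle,k}\frac{V_{ijk}^\dagger V_{ijk}}{U+k\Omega},\qquad V_{ijk}=-J_0\,|2,0\rangle\Big(A^{(k)}_{ij\downarrow}\langle\uparrow,\downarrow|-A^{(k)}_{ij\uparrow}\langle\downarrow,\uparrow|\Big),
$$

where $\rho|k|\le L-\mu-2$. This is $H^{(2)}$ of Eq. (6).

**Second stage.** Reset $s=0$ and write $B=G+Z+V+R$. Initially $R$ collects all monomials with $\ell>L$. Among those with $\ell\le L$, the inert ones form $G$, the static spin ones form $Z$, and the rest form $V$. Denote the corresponding projections by $\Pi_>,\Pi_G,\Pi_Z,\Pi_V$. Unlabelled norms in this stage have $\kappa=3/4$. Because $E\le J$,

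$$
\|G(0)\|\le J_1,\qquad \|Z(0)\|,\ \|V(0)\|\le E_1,
$$

where $J_1=CJ\ge E_1$.

We do not try to remove $G$. Instead we include it in the equation for the generator. Let $\Phi$, in the range of $\Pi_V$, solve

$$
\omega\Phi-\Pi_V[\Phi,G]=V. \tag{S7}
$$

Every monomial in that range has $(n,k)\ne(0,0)$, $|n|\le N$ and $\rho|k|\le L$. Equation (3) therefore gives

$$
\big\||n|\Phi\big\|\le\frac{\|\omega\Phi\|}{C_0J},\qquad \|\Phi\|\le\frac{\|\omega\Phi\|}{\Gamma},\qquad \Gamma\ge C_0LE .
$$

If $\|G\|\le3J_1$ and $C_0\ge24J_1/J$, the Lemma bounds the second term of Eq. (S7) by $\frac12\|\omega\Phi\|$. The Neumann series then provides a unique solution. It is Lipschitz in $(G,V)$ on bounded sets and satisfies

$$
\|\omega\Phi\|\le2\|V\|,\qquad \|\Phi\|\le2\|V\|/\Gamma .
$$

Since $-\Phi^\dagger$ solves the same equation, $\Phi$ is anti-Hermitian.

The Lemma also gives $\Pi_Z[\Phi,G]=0$. Thus Eq. (S6) is satisfied by

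$$
\begin{aligned}
\partial_sG&=\Pi_G[\Phi,G+Z+V],\\
\partial_sZ&=\Pi_Z[\Phi,Z+V],\\
\partial_sV&=-V+\Pi_V[\Phi,Z+V],\\
\partial_sR&=[\Phi,R]+\Pi_>[\Phi,G+Z+V].
\end{aligned} \tag{S8}
$$

The first three equations form a closed, locally Lipschitz system in a Banach space. Consider an interval on which $\|G\|\le2J_1$ and $\|Z\|,\|V\|\le2E_1$. On it, Eq. (S2) gives

$$
\|[\Phi,Z+V]\|\le\frac{32LE_1}{\Gamma}\|V\|\le\frac{32C_1}{C_0}\|V\|\le\tfrac12\|V\| .
$$

Grönwall's inequality yields $\|V(s)\|\le E_1e^{-s/2}$. Consequently

$$
\Sigma:=\int\|\Phi\|\,ds\le\frac{4E_1}{\Gamma},\qquad 4L\Sigma\le\frac{16C_1}{C_0}\le\frac1{12}.
$$

By Eq. (S2) again, $G$ changes by at most $4L\Sigma\cdot6J_1\le J_1/2$, and $Z$ changes by at most $4L\Sigma\cdot4E_1\le E_1/3$. The assumed bounds are never reached, so the solution exists for all $s$.

We stop at $s=L$ and set $H_{\rm spin}=Z(L)$. Equation (S3) with $r=1$ gives

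$$
\|Z(L)-Z(0)\|_{1/2}\le C\Sigma E_1\le CE^2/\Gamma .
$$

Together with the first stage, this proves $\|H_{\rm spin}-H^{(2)}\|_{1/8}\le C\varepsilon E$.

It remains to bound the remainder. For any $P$ we have $\|\Pi_>P\|_{1/4}\le e^{-L/2}\|P\|_{3/4}$. Hence

$$
\|R(0)\|_{1/4}\le CJe^{\mu-L/2},\qquad \int\|\Pi_>[\Phi,G+Z+V]\|_{1/4}\,ds\le CJe^{-L/2}.
$$

Since $\Sigma\le1/64$, Eq. (S4) applies with $\kappa=1/4$ and $\kappa'=1/8$. Using $\mu\le L/4$, we obtain $\|R(L)\|_{1/8}\le CJe^{-L/4}$. The leftover term $V(L)$ has norm at most $E_1e^{-L/2}$, and we add it to $R$. This proves Theorem 1(i).

## Dynamics of Local Observables

Let $O$ be supported on $X_0$. Along the flow, $\partial_s(Y^\dagger OY)=Y^\dagger[O,\Phi]Y$, whose operator norm is at most $2|X_0|\,\|O\|\,\|\Phi\|_0$. The integral of $\|\Phi\|_0$ over both stages is at most $C\varepsilon$. This proves $\|Y^\dagger OY-O\|\le C_O\varepsilon$.

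The state $Y(t)\psi(t)$ starts at $\chi$ and evolves under the right-hand side of Eq. (4). Without $R$ it would equal $\chi(t)$ exactly, because $D$ and $G$ annihilate $\mathcal M$ and $H_{\rm spin}$ preserves it. By Duhamel's formula, the left-hand side of Eq. (5) is at most

$$
\int_0^t\|[R(t'),O(t,t')]\|\,dt',
$$

where $O(t,t')$ is the Heisenberg evolution of $O$ under $UD+H_{\rm spin}+G$.

Passing to the interaction picture of $UD$ only multiplies monomials by phases. The remaining interaction is even, has connected supports, and has norm at most $CJ$ at $\kappa=1/8$. For such time-dependent interactions, the fermionic Lieb-Robinson bound [17] states that a monomial $m$ on $X$ satisfies

$$
\|[m,O(t,t')]\|\le C_O|X|\min\Big(1,\ e^{CJ|t-t'|-c\,{\rm dist}(X,X_0)}\Big).
$$

Group the monomials of $R$ by their site closest to $X_0$ and sum. This gives $\|[R(t'),O(t,t')]\|\le C_O\|R\|_{1/8}(1+Jt)^d$. Integration over $t'$ proves Eq. (5).

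## Lifetimes in the Different Driving Regimes

**Equation (7).** For $\rho=0$ we have $\Delta=\lambda J$. Choose $\mu=\frac18\ln(\lambda/N)\ge1$. Then

$$
LE=\mu e^{2\mu}NJ/\lambda\le e^{-5\mu}J\le J .
$$

For $1\le|n|\le N$, the definition of $q_*$ gives $|nU+k\Omega|>2C_0|n|J$. For $n=0$ we have $|k|\Omega\ge2\Delta>4C_0J$. Thus Eq. (3) holds with $L=\frac N8\ln(\lambda/N)$. Moreover $\varepsilon\le2\lambda^{-3/4}$, and $\varepsilon E\le2\lambda^{-1/2}J^2/\Delta$, so $H^{(2)}$ is indeed the leading term.

**Case (a).** By assumption $|U/\Omega-p/q|\ge b/q^2$ for all fractions and some $b>0$. Hence $q_*(w)\ge\sqrt{b\Omega/w}$ and $\Delta\ge b\Omega$. Equation (7) applies with $N\approx c\sqrt{\Omega/J}$.

We also record the converse. For any integer $Q$, Dirichlet's theorem supplies $q\le Q$ with $|qU/\Omega-p|\le1/Q$. This forces $q\ge bQ$, so $|U/\Omega-p/q|\le1/(bQ^2)$. Therefore $q_*(w)\le\lceil\sqrt{\Omega/(bw)}\,\rceil$.

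**Case (b).** The fraction $p/q$ itself lies outside the window $2C_0J$. Any other fraction $p'/q'$ inside the window satisfies

$$
\frac{\Omega}{qq'}\le|\delta|+2C_0J\le6C_0J .
$$

So $q_*(2C_0J)\ge\Omega/(6C_0qJ)$. Also $\Delta\ge\Omega/q-|\delta|\ge\Omega/2q$. Equation (7) applies with $N\approx c\,\Omega/(qJ)$.

**Case (c).** Take $\rho=0$, $\mu=1$ and $N=c\min(\Omega/|\delta|,\delta^2/J^2)$. Then $\Delta=|\delta|$ and $E\le J$. For $|n|\le N\le\Omega/(2|\delta|)$, every mismatch in Eq. (3) is at least $\max(1,|n|)\,|\delta|$. For small $c$, both $C_0J$ and $C_0LE$ are at most $|\delta|/2$. Thus Eq. (3) holds.

**Case (d).** Take $\mu=1$ and $N=c\min(\rho U/\Omega,\Omega U/J^2)$ with $c\le\frac12$. Then $\rho|k|\le L$ implies $|k|\Omega\le U/2$. It follows that $\Delta\ge U/2$, and that $|nU+k\Omega|\ge|n|U/2$ for $n\ne0$. For $n=0$ the mismatch is at least $\Omega$. Since $LE\le2e^2c\,\Omega$ and $J\le cU$, Eq. (3) holds for small $c$. In this case $\varepsilon\le C(J/U+J^2/U\Omega)$.

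## Resonant Conversion of a Mott State on a Comb

We now prove Theorem 2. The idea is a quantum domino [18], in which each hop becomes possible only after the previous one. We first allow freely modulated hopping amplitudes. In the last step we reproduce them with on-site potentials alone.

Let $T=2\pi/\Omega$ and $M=2q-1$, and set

$$
\eta_0=\frac{c_1J_0}{q\Omega},\qquad \theta=\frac{c_2\eta_0}{q},
$$

where $c_1$ and $c_2$ are small constants depending only on $I$.

**Geometry and energies.** The comb has backbone sites $(j,0)$ for $0\le j\le q$, and teeth $(j,(-1)^j)$ for $1\le j\le q-1$. Its nearest-neighbour graph is a tree. For $0\le j\le q-1$, define two configurations by their backbones:

$$
|2j\rangle:\ \underbrace{2\cdots2}_{j}\ \downarrow\ \uparrow\cdots\uparrow,\qquad\qquad
|2j+1\rangle:\ \underbrace{2\cdots2}_{j+1}\ 0\ \uparrow\cdots\uparrow .
$$

In both, the teeth $1,\dots,j$ are empty and the other teeth hold $\downarrow$. Thus $|0\rangle\in\mathcal M$, while $|M\rangle$ has no singly occupied site.

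On the backbone sites $0,\dots,q-1$ apply the static potential

$$
v=\frac{p\Omega}q-U+\frac{\eta\Omega}{2\pi q},\qquad|\eta|\le\eta_0,
$$

and set $v_j=0$ elsewhere. By Eq. (8), $|v|\le J_0$ and $|v|T\le\pi/2q+\eta_0/q$.

Let $H_0=UD+\sum_jv_j(n_j-1)$. The state $|2j\rangle$ has energy $j(U+v)$. The state $|2j-1\rangle$ has energy $j(U+v)-v$ for $j<q$, and $|M\rangle$ has energy $q(U+v)$. Modulo $2\pi$, the phases accumulated in one period are therefore $0$ for $|0\rangle$ and $\eta$ for $|M\rangle$. Since $p/q$ is reduced, all other phases are at distance at least $3\pi/2q-2\eta_0\ge4/q$ from $2\pi\mathbb Z$.

**Exact gates.** Let only spin $\sigma$ hop on a bond $(i,j)$, with amplitude $u(t)$. The number $\nu=n_{i\bar\sigma}-n_{j\bar\sigma}\in\{0,\pm1\}$ is conserved. In each sector with one spin-$\sigma$ fermion on the bond we have a two-level system. Its coupling in the interaction picture of $H_0$ is $u(t)e^{i(v_i-v_j)t}e^{i\nu Ut}$. Choose

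$$
u(t)=e^{-i(v_i-v_j)t}\,\beta(t)\sum_{\nu'=-1}^{1}z_{\nu'}e^{-i\nu'Ut},
$$

where $\beta\ge0$ is a fixed smooth bump function of $\Omega t$, supported inside one third of the period. The three transition amplitudes are

$$
x_\nu(z)=i\sum_{\nu'}z_{\nu'}\int\beta(t)\,e^{i(\nu-\nu')Ut}\,dt+O(|zT|^3).
$$

The matrix here is the Gram matrix of three linearly independent functions. It is invertible, uniformly for $U/\Omega\in I$. By the inverse function theorem, some $z$ with $|z|\le C\theta\Omega$ makes one chosen $x_\nu$ equal to $\theta$ and the other two exactly zero. The resulting gate is within $C\theta$ of the identity and does not depend on $v$.

On the backbone bond $(j,j+1)$ use $\sigma=\uparrow$ and $\nu=1$. The only transition is $(\downarrow,\uparrow)\leftrightarrow(2,0)$. Among our configurations, it connects only $|2j\rangle$ and $|2j+1\rangle$.

On tooth $j$ use $\sigma=\downarrow$ and $\nu=0$. A tooth never holds $\uparrow$, so the only transition moves $\downarrow$ between the tooth and an otherwise empty backbone site. It connects only $|2j-1\rangle$ and $|2j\rangle$.

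Apply the even backbone gates, the odd backbone gates and the tooth gates in successive thirds of the period, and repeat periodically. The span of $|0\rangle,\dots,|M\rangle$ is invariant. On it the Floquet operator is $\mathcal U=\mathcal U_2\,\mathcal U_1$, where:

- $\mathcal U_1$ contains the backbone gates and is block diagonal on the pairs $(2j,2j+1)$;
- $\mathcal U_2$ contains the tooth gates and $e^{-iH_0T}$. It is block diagonal on the pairs $(2j-1,2j)$ and acts by phases on $|0\rangle$ and $|M\rangle$.

Every off-diagonal entry of these blocks has modulus $\theta$. This is the structure of a CMV matrix [19].

**Level splitting.** We have $z-\mathcal U=\mathcal U_2(z\,\mathcal U_2^\dagger-\mathcal U_1)$, and the second factor is tridiagonal. The corner element of its inverse is, up to a sign, the product of its subdiagonal entries divided by its determinant. Hence

$$
\langle M|(z-\mathcal U)^{-1}|0\rangle=e^{i\gamma}\,\frac{\theta^Mz^{q-1}}{\det(z-\mathcal U)}
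$$

for some constant phase $\gamma$. The left-hand side has only simple poles, because $\mathcal U$ is unitary. The spectrum $\{z_a\}$ is therefore simple. Taking the residue at $z_a$, with normalised eigenvector $\psi_a$, gives

$$
|\langle M|\psi_a\rangle\langle\psi_a|0\rangle|\prod_{b\ne a}|z_a-z_b|=\theta^M .
$$

Each factor in the product is at most $2$. Any two eigenvalues are thus separated by at least $(\theta/2)^M$.

**Transfer.** Put $\xi=\|\mathcal U-e^{-iH_0T}\|$ on this subspace. Then $\xi\le Cq\theta=Cc_2\eta_0$. For small $c_2$, the operator $\mathcal U$ has exactly two eigenvalues $e^{-i\varphi_1}$ and $e^{-i\varphi_2}$ with $|\varphi_a|\le2\eta_0$. Order them so that $\varphi_1<\varphi_2$. Because the spectrum is simple, they and their eigenprojections are continuous in $\eta$.

Every eigenpair satisfies $\|(e^{-iH_0T}-z_a)\psi_a\|\le\xi$. This has three consequences:

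- the components of $\psi_1$ and $\psi_2$ outside ${\rm span}(|0\rangle,|M\rangle)$ have norm $O(q\xi)$;
- at $\eta=\eta_0$, the vector $\psi_1$ equals $|0\rangle$ up to a phase and an error $O(c_2)$;
- at $\eta=-\eta_0$, it equals $|M\rangle$ in the same sense.

By continuity, $|\langle0|\psi_1\rangle|=|\langle M|\psi_1\rangle|$ at some $\eta$. Fix this value. With a suitable choice of phases, $\psi_{1,2}=(|0\rangle\pm|M\rangle)/\sqrt2+O(q\xi)$. Uniformly in the integer $r$,

$$
|\langle M|\mathcal U^r|0\rangle|=\big|\sin[r(\varphi_2-\varphi_1)/2]\big|+O(q\xi).
$$

Let $r$ be the integer nearest to $\pi/(\varphi_2-\varphi_1)$. For small $c_1$ and $c_2$, the amplitude exceeds $0.99$. The splitting bound gives $r\le C(2/\theta)^M$, so $t=rT$ satisfies Eq. (9).

**Realisation by on-site potentials.** On a tree, the phase differences across the bonds can be prescribed independently. For each bond and spin, choose

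$$
F_{i\sigma}-F_{j\sigma}=h\Omega t+a(t)\cos h\Omega t+b(t)\sin h\Omega t,
$$

where $h$ is a large integer and $a,b$ are real and $T$-periodic. This is photon-assisted tunnelling, as in Ref. [1]. Averaging the hopping amplitude over the fast phase $h\Omega t$ gives

$$
J_0\,i(a+ib)\,\frac{\mathcal J_1(|a+ib|)}{|a+ib|},
$$

where $\mathcal J_1$ is the Bessel function. This expression is a local diffeomorphism of $(a,b)$ near the origin. We can therefore choose smooth $a,b$ that make it equal to the required $u(t)$. Where $u=0$, we take $a=b=0$.

As a function of $\Omega t$, the ratio $u/J_0$ has $C^2$ norm at most $C\theta\Omega/J_0\le Cc_1c_2$. So the Fourier coefficients of $a$ and of $b$ each have $\ell^1$ norm at most $\frac12$. The $\ell^1$ norm is submultiplicative, which gives $\sum_k|A^{(k)}_{ij\sigma}|\le e$ for every $h$. Thus $J=eJ_0$ is admissible.

As $h\to\infty$, the hopping amplitudes remain bounded and converge weakly to $u(t)$, by the Riemann-Lebesgue lemma. On the finite cluster, at the fixed time $rT$, the Dyson series then converges term by term and is dominated. For large $h$ the transfer probability is at least $0.9$. The change of frame is diagonal in the occupation basis, so it does not affect this probability. This proves Theorem 2.

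**Equation (10).** Let $q=q_*(J_0/2)\ge2$ and $Q=\lceil2\Omega/J_0\rceil\ge4$. If $q\le\Omega/(2J_0)$, the fraction defining $q$ satisfies Eq. (8).

Otherwise $Q\le4q$. Dirichlet's theorem gives a reduced fraction $p'/q'$ with $q'\le Q$ and $|U-p'\Omega/q'|\le\Omega/(q'Q)$. This fraction satisfies Eq. (8), and $q\le q'\le4q$.

In either case the denominator is at most $\min(4q,Q)$. Inserting it into Eq. (9) gives Eq. (10).
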